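\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Gorenstein Hilbert functions in codimension four]
{A short proof of the characterization of Gorenstein Hilbert functions in codimension four with small initial degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Migliore, Nagel and Zanello proved that, in characteristic zero, the Gorenstein $h$-vectors with $h_1\le 4$ and $h_4\le 33$ are precisely the SI-sequences satisfying these bounds. We give a short proof that uses only Gorenstein duality, the theorems of Macaulay and Green, and elementary algebra. It is valid in every characteristic.

The method also shows that all Gorenstein $h$-vectors of codimension four and socle degree at most $15$ are unimodal.
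\end{abstract}

\maketitle

\section{Introduction}

Gorenstein rings are characterized by a duality, and it is an old problem to determine how strongly this duality constrains their numerical invariants. For a standard graded Gorenstein algebra the basic invariant is the \emph{$h$-vector} $(h_0,\dots,h_e)$, which lists the dimensions of the graded components of an artinian reduction. The entry $h_1$ is the \emph{codimension}, and $e$ is the \emph{socle degree}. Duality gives $h_i=h_{e-i}$. A symmetric vector is an \emph{SI-sequence} if
\[
(h_0,\ h_1-h_0,\ \dots,\ h_{\lfloor e/2\rfloor}-h_{\lfloor e/2\rfloor-1})
\]
is the Hilbert function of a standard graded algebra. In particular, such a vector is \emph{unimodal}: it weakly increases and then weakly decreases.

All SI-sequences occur as Gorenstein $h$-vectors \cite{BL,Ha,MN}. Stanley \cite{St} proved the converse in codimension at most three, and Zanello \cite{Za} later found an elementary proof. From codimension five on, even unimodality can fail \cite{St,BI}. In codimension four the question is, to our knowledge, still open. Iarrobino and Srinivasan \cite{IS} obtained the SI property when $h_2\le 7$, and Migliore, Nagel and Zanello \cite{MNZ} obtained it in characteristic zero when $h_4\le 33$. Building on their method, Seo and Srinivasan \cite{SS} proved unimodality for $h_4=34$, again in characteristic zero.

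The purpose of this note is to give a simpler proof of the main theorem of \cite{MNZ}. The proof needs no assumption on the characteristic.

\begin{theorem}\label{thm-main}
Let $k$ be any field, and let $I\subset R=k[x_1,\dots,x_4]$ be a homogeneous artinian Gorenstein ideal with $\dim_k I_4\ge 2$. Then the $h$-vector of $R/I$ is an SI-sequence.

Consequently, over an infinite field, a vector with $h_1\le 4$ and $h_4\le 33$ is a Gorenstein $h$-vector if and only if it is an SI-sequence.
\end{theorem}

The second statement follows from the first and the known existence result. Indeed, by \cite{BL} every SI-sequence is the $h$-vector of the boundary of a simplicial polytope, and the Stanley--Reisner ring of that boundary is Gorenstein over every field.

The proof in \cite{MNZ} rests on an analysis of the restriction of three forms to a general line \cite[Proposition 2.5]{MNZ}. That analysis uses Bertini's theorem and the Weak Lefschetz Property of complete intersections of codimension three \cite{HMNW}. It is followed by two inductions, for unimodality and for the SI property, each divided into cases according to the initial degree and three consecutive values of the restricted Hilbert function.

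We keep two ideas from \cite{MNZ}, the first of which extends the approach of \cite{Za}: restricting to a general plane and a general line, and removing a common factor by induction on the socle degree. The geometric analysis and the lists of cases are replaced by an elementary statement about ternary forms, Proposition \ref{prop-plane}. It says that if there is no common factor in degree $j$, then the Hilbert function of the plane section can rise after degree $j$ only if its value in degree $j$ is at least $3j-1$. In that event Green's theorem bounds $h_j$ from below, while the two quartics bound $h_{j-1}$ from above. The resulting estimate $h_j-h_{j-1}\ge 2j+1$ leaves room for all the growth that can occur. Stanley's theorem in codimension three is not used, but is recovered as a special case.

Section \ref{sec-prel} collects the standard tools. In Section \ref{sec-uni} we prove Proposition \ref{prop-plane} and, as a by-product, a unimodality result with no hypothesis on the initial degree. Theorem \ref{thm-main} is proved in Section \ref{sec-SI} by a single induction.

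\section{Preliminary results}\label{sec-prel}

Hilbert functions and the Gorenstein property are unaffected by field extension, so we take $k$ to be algebraically closed. All algebras are standard graded and all ideals are homogeneous. We write $h_B$ for the Hilbert function of $B$, and put $S=k[x,y,z]$.

For $i\ge1$, each positive integer has a unique expansion $n=\sum_{r=s}^{i}\binom{n_r}{r}$ with $n_i>\dots>n_s\ge s\ge1$. Set
\[
n^{\langle i\rangle}=\sum_{r=s}^{i}\binom{n_r+1}{r+1},\qquad
n_{\langle i\rangle}=\sum_{r=s}^{i}\binom{n_r-1}{r},
\]
and $0^{\langle i\rangle}=0_{\langle i\rangle}=0$. The first function is strictly increasing in $n$, and the second is non-decreasing. A sequence of non-negative integers $a_0=1,a_1,a_2,\dots$ is an \emph{O-sequence} if $a_{i+1}\le a_i^{\langle i\rangle}$ for all $i\ge1$. The next two theorems hold in all characteristics; see \cite[Theorems 4.2.10 and 4.2.12]{BH}.

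\begin{theorem}[Macaulay]
The Hilbert functions of non-zero standard graded algebras are exactly the O-sequences.
\end{theorem}

\begin{theorem}[Green \cite{Gr}]
If $L$ is a general linear form in a standard graded algebra $B$, then $h_{B/LB}(i)\le h_B(i)_{\langle i\rangle}$ for all $i\ge1$.
\end{theorem}

The difference $n^{\langle i\rangle}-n$ is non-negative and non-decreasing in $n$. Evaluating it at $i+1=\binom{i+1}{i}$ and at $2i+1=\binom{i+1}{i}+\binom{i}{i-1}$ gives, for $i\ge2$,
\begin{equation}\label{eq-room}
n^{\langle i\rangle}\ge n+1\ \text{ if } n\ge i+1,
\qquad
n^{\langle i\rangle}\ge n+2\ \text{ if } n\ge 2i+1.
\end{equation}
We also record two instances of Green's theorem.

\begin{lemma}\label{lem-green}
Let $L$ be a general linear form in $B$, and let $j\ge1$.
\begin{itemize}
\item[(a)] If $h_B(j)\le 3j-1$, then $h_{B/LB}(j)\le 2$.
\item[(b)] If $h_{B/LB}(j)\ge 3j-1$, then $h_B(j)\ge 3\binom{j+1}{2}$.
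\end{itemize}
\end{lemma}

\begin{proof}
For $j\ge3$, the expansions
\begin{align*}
3j-1&=\binom{j+1}{j}+\binom{j}{j-1}+\sum_{r=1}^{j-2}\binom{r}{r},\\
3\binom{j+1}{2}-1&=\binom{j+2}{j}+\binom{j+1}{j-1}+\sum_{r=2}^{j-2}\binom{r+1}{r}+\binom{1}{1}
\end{align*}
give $(3j-1)_{\langle j\rangle}=2$ and $\bigl(3\binom{j+1}{2}-1\bigr)_{\langle j\rangle}=3j-2$. For $j\le2$, use $2_{\langle 1\rangle}=1$, $5_{\langle 2\rangle}=2$ and $8_{\langle 2\rangle}=4$.
\end{proof}

Let $I$ be an ideal in a polynomial ring with at least two variables, and let $j\ge1$. We say that $I_j$ \emph{has a common factor} if $I_j\subset(D)$ for some form $D$ of positive degree; this includes the case $I_j=0$. Then $I_i\subset(D)$ for all $i\le j$, as one sees on multiplying by a form coprime to $D$. Having no common factor means that the zero locus of $I_j$ has codimension at least two. This property is therefore preserved modulo a general linear form, as long as two variables remain.

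The following fact about binary forms is classical (cf.\ \cite{Da}).

\begin{lemma}\label{lem-binary}
Let $K\subset k[x,y]$ be an ideal such that $K_j$ has no common factor, and let $f$ be the Hilbert function of $B=k[x,y]/K$. Then for each $i\ge j$, either $f_i=0$ or $f_i<f_{i-1}$.
\end{lemma}

\begin{proof}
Let $\ell=\alpha x+\beta y\ne0$. The multiples of $\ell$ form a hyperplane in $k[x,y]_i$ that does not contain $K_i$. Hence $\times\ell\colon B_{i-1}\to B_i$ is onto, and $f_i\le f_{i-1}$. If $f_i=f_{i-1}>0$, then the determinant of this map is a form of positive degree in $\alpha,\beta$ with no non-trivial zero, which is impossible.
\end{proof}

From now on $A=R/I$ is an artinian Gorenstein algebra with $h$-vector $(h_0,\dots,h_e)$. We allow $I$ to contain linear forms, and we put $h_i=0$ for $i<0$ and for $i>e$. Choose a general linear form $L_1$, then a general linear form $L_2$, and set
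\[
g_i=h_i-h_{i-1},\qquad c_i=h_{R/(I,L_1)}(i),\qquad f_i=h_{R/(I,L_1,L_2)}(i).
\]
Comparing the kernel and cokernel of multiplication by $L_2$ on $R/(I,L_1)$ gives
\begin{equation}\label{eq-cf}
c_i-c_{i-1}\le f_i .
\end{equation}
By duality, the transpose of $\times L_1\colon A_{i-1}\to A_i$ is $\times L_1\colon A_{e-i}\to A_{e+1-i}$. The first map thus has a kernel of dimension $c_{e+1-i}$ and a cokernel of dimension $c_i$, so
\begin{equation}\label{eq-dual}
g_i=c_i-c_{e+1-i}.
\end{equation}
This standard identity is implicit in \cite{Za,MNZ} and is stated explicitly in \cite{Ja}.

The last preliminary is the reduction step of \cite[Lemmas 2.3 and 2.4]{MNZ}. We include its proof.

\begin{lemma}\label{lem-factor}
Let $1\le t\le e/2$, and assume that $I_t\subset(D)$ for a form $D$ of degree $d\ge1$. Put $B=R/(I:D)$.
\begin{itemize}
\item[(a)] $B$ is zero or Gorenstein of socle degree $e-d$, and
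\[
h_i=h_{R/(D)}(i)+h_B(i-d)\quad\text{for all } i\le t.
\]
\item[(b)] If $B=0$ or the $h$-vector of $B$ is an SI-sequence, then $(g_0,\dots,g_t)$ is an O-sequence and $g_t\ge t+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $B(-d)\cong DA$, and a non-zero ideal of $A$ has the same socle as $A$. Moreover, $A/DA$ agrees with $R/(D)$ in degrees $\le t$.

(b) Since $t-d\le(e-d)/2$ and $h_B(1)\le4$, there is an ideal $\mathfrak b\subset S$ with $h_{S/\mathfrak b}(i)=h_B(i)-h_B(i-1)$ for all $i\le t-d$. (Take $\mathfrak b=S$ if $B=0$.) By (a), for $i\le t$,
\[
g_i=h_{S/(x^d)}(i)+h_{S/\mathfrak b}(i-d)=h_{S/x^d\mathfrak b}(i).
\]
So $(g_0,\dots,g_t)$ is an O-sequence, and $g_t\ge h_{S/(x)}(t)=t+1$.
\end{proof}

\section{Unimodality}\label{sec-uni}

In view of \eqref{eq-dual}, we need to know when the Hilbert function of a plane section can rise. The next result does not involve the Gorenstein property.

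\begin{proposition}\label{prop-plane}
Let $C=S/J$ have Hilbert function $c$, and let $j\ge1$. If $J_j$ has no common factor and $c_j\le 3j-2$, then
\[
c_j\ge c_{j+1}\ge c_{j+2}\ge\cdots .
\]
\end{proposition}

\begin{proof}
Let $N=\{u\in C_{j-1}\mid S_1u=0\}$. This is an ideal of $C$; put $C'=C/N$. Choose a linear form $\ell$ that is general for both $C$ and $C'$, and let $f$ and $f'$ be the Hilbert functions of $C/\ell C$ and $C'/\ell C'$. Then $c_i-c_{i-1}\le f_i$, with equality exactly when $\ell$ is injective on $C_{i-1}$.

Lemma \ref{lem-green}(a) gives $f_j\le2$. By Lemma \ref{lem-binary}, $f_{j+1}\le1$ and $f_i=0$ for $i\ge j+2$. So we only have to exclude $c_{j+1}>c_j$. If this inequality holds, then $f_{j+1}=1$, $f_j=2$, and $\ell$ is injective on $C_j$. Note that $j\ge2$, because $f_{j-1}>f_j=2$.

Suppose that $u\in C_{j-1}$ and $\ell u=0$. Then $\ell$ annihilates $S_1u\subset C_j$, so $S_1u=0$. Hence $N$ is the kernel of $\ell$ on $C_{j-1}$, and
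\[
\dim_k C'_{j-1}=\dim_k \ell C_{j-1}=c_j-2\le 3(j-1)-1 .
\]
Lemma \ref{lem-green}(a), applied to $C'$, yields $f'_{j-1}\le2$. On the other hand, the ideals defining $C'/\ell C'$ and $C/\ell C$ coincide in degree $j$, where they have no common factor. Thus $f'_j=2$, and Lemma \ref{lem-binary} yields $f'_{j-1}\ge3$. This is a contradiction.
\end{proof}

\begin{remark}
The bound is sharp: if $J$ is generated by a cubic and a form of degree $j\ge3$ coprime to it, then $c_j=3j-1$ and $c_{j+1}=3j$. The proposition can also be deduced from the known case of the Eisenbud--Green--Harris conjecture for regular sequences of length two (see \cite{CM}). The observation that $\ell u=0$ puts $u$ in the socle is familiar from the study of level algebras; compare \cite[Proposition 2.1]{MMN}.
\end{remark}

The proposition has the following consequence for arbitrary initial degree. It is not needed for Theorem \ref{thm-main}.

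\begin{theorem}\label{thm-uni}
Every artinian Gorenstein quotient of $R$ satisfies
\[
h_t\ge\min\Bigl\{h_{t-1},\ 3\binom{t+1}{2}\Bigr\}\qquad\text{for } 1\le t\le e/2 .
\]
In particular, its $h$-vector is unimodal if $e\le15$.
\end{theorem}

\begin{proof}
We use induction on $e$, and assume that $h_t<h_{t-1}$. If $I_t$ has no common factor, then, since $c_t<c_{e+1-t}$ by \eqref{eq-dual}, Proposition \ref{prop-plane} gives $c_t\ge3t-1$. Now Lemma \ref{lem-green}(b) applies.

Otherwise, take $D$, $d$ and $B$ as in Lemma \ref{lem-factor}. As $h_{R/(D)}$ is increasing, we have $h_B(t-d)<h_B(t-d-1)$. Hence $B\ne0$ and $1\le t-d\le(e-d)/2$. By induction, and because $\binom{i+2}{2}\ge3i$,
\[
h_t=h_{R/(D)}(t)+h_B(t-d)\ge\sum_{i=t-d+1}^{t}\binom{i+2}{2}+3\binom{t-d+1}{2}\ge3\binom{t+1}{2}.
\]
For the last assertion, note that $h_{t-1}\le\binom{t+2}{3}\le3\binom{t+1}{2}$ when $t\le7$.
\end{proof}

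\section{The Stanley--Iarrobino property}\label{sec-SI}

Since $\dim_k R_4=35$, the following statement completes the proof of Theorem \ref{thm-main}.

\begin{theorem}
If $A=R/I$ is an artinian Gorenstein algebra with $h_4\le33$, then its $h$-vector is an SI-sequence.
\end{theorem}

\begin{proof}
We first draw two consequences from the hypothesis. The ideal $I$ contains two independent quartics, and their least common multiple has degree at least $5$. So for $i\ge2$,
\[
h_i\le\dim_k R_i-2\dim_k R_{i-4}+\dim_k R_{i-5}=3\binom{i+1}{2}+i-1 .
\]
As $h_1\le4$, we have $h_{j-1}\le3\binom{j}{2}+j-1$ for all $j\ge2$. Combining this with Lemma \ref{lem-green}(b), we obtain:
\begin{equation}\label{eq-large}
\text{if $j\ge2$ and $c_j\ge3j-1$, then $g_j\ge2j+1$.}
\end{equation}
Next, Green's theorem gives $c_4\le33_{\langle4\rangle}=13$ and $f_4\le13_{\langle4\rangle}=3$. By Macaulay's theorem, $f_j\le3$ for all $j\ge4$. Also, a non-zero form stays non-zero on a general line. Therefore:
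\begin{equation}\label{eq-three}
\text{if $I_j\ne0$, then $f_j\le\min\{j,3\}$.}
\end{equation}

We now argue by induction on $e$. The case $e\le3$ is trivial, so let $e\ge4$. Every ideal $I:D$ contains $I$, and so inherits the hypothesis. Thus Lemma \ref{lem-factor} and the induction hypothesis give, for $1\le j\le e/2$:
\begin{equation}\label{eq-factor}
\begin{gathered}
\text{if $I_j$ has a common factor, then}\\
\text{$(g_0,\dots,g_j)$ is an O-sequence and $g_j\ge j+1$.}
\end{gathered}
\end{equation}
Since $g_0=1$ and $g_1\ge0$, it remains to show that
\[
0\le g_t\le g_{t-1}^{\langle t-1\rangle}\qquad\text{for } 2\le t\le e/2 .
\]
By \eqref{eq-factor}, we may assume that $I_t$ has no common factor.

\smallskip
\noindent\emph{The lower bound.} If $g_t<0$, then $c_t<c_{e+1-t}$ by \eqref{eq-dual}. Since $e+1-t>t$, Proposition \ref{prop-plane} forces $c_t\ge3t-1$. But then $g_t>0$ by \eqref{eq-large}, a contradiction.

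\smallskip
\noindent\emph{The upper bound.} If $I_{t-1}=0$, then $g_{t-1}=\binom{t+1}{2}$ and $g_t\le\binom{t+2}{2}=g_{t-1}^{\langle t-1\rangle}$. The bound is also clear if $g_t\le g_{t-1}$. So assume that $I_{t-1}\ne0$ and $g_t>g_{t-1}$.

By \eqref{eq-three} we have $f_{t-1}\le3$. Hence Lemma \ref{lem-binary} gives $f_t\le2$, and $f_i=0$ for $i\ge t+2$. As $e+2-t\ge t+2$, it follows from \eqref{eq-cf} and \eqref{eq-dual} that
\begin{equation}\label{eq-growth}
\begin{aligned}
0<g_t-g_{t-1}&=(c_t-c_{t-1})+(c_{e+2-t}-c_{e+1-t})\\
&\le c_t-c_{t-1}\le f_t\le2 .
\end{aligned}
\end{equation}
In particular $f_{t-1}>f_t\ge1$, so $t-1\ge2$ by \eqref{eq-three}.

Suppose first that $c_{t-1}\ge3(t-1)-1$. Then $g_{t-1}\ge2(t-1)+1$ by \eqref{eq-large}. So \eqref{eq-room} and \eqref{eq-growth} give $g_{t-1}^{\langle t-1\rangle}\ge g_{t-1}+2\ge g_t$.

Suppose instead that $c_{t-1}\le3(t-1)-2$. Then $f_{t-1}\le2$ by Lemma \ref{lem-green}(a), so $f_t=1$ and $g_t=g_{t-1}+1$. Since $c_t>c_{t-1}$, Proposition \ref{prop-plane} shows that the image of $I_{t-1}$ modulo $L_1$ has a common factor, and hence so does $I_{t-1}$. Thus $g_{t-1}\ge t$ by \eqref{eq-factor}, and \eqref{eq-room} gives $g_{t-1}^{\langle t-1\rangle}\ge g_{t-1}+1=g_t$.
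\end{proof}

The second quartic is used only to obtain \eqref{eq-large} and \eqref{eq-three}. With a single quartic, $f_j$ can equal $4$ in arbitrarily many degrees and $h_j$ can be as large as $2j^2+2$, so these estimates are no longer available. The argument therefore does not decide the SI property for $h_4=34$.

\begin{thebibliography}{HMNW}

\bibitem[BI]{BI} D. Bernstein and A. Iarrobino, \emph{A nonunimodal graded Gorenstein Artin algebra in codimension five}, Comm. Algebra \textbf{20} (1992), 2323--2336.

\bibitem[BL]{BL} L. Billera and C. Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A \textbf{31} (1981), 237--255.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[CM]{CM} G. Caviglia and D. Maclagan, \emph{Some cases of the Eisenbud--Green--Harris conjecture}, Math. Res. Lett. \textbf{15} (2008), 427--433.

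\bibitem[Da]{Da} E. Davis, \emph{Complete intersections of codimension $2$ in $\mathbb P^r$: the Bezout--Jacobi--Segre theorem revisited}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{43} (1985), 333--353.

\bibitem[Gr]{Gr} M. Green, \emph{Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann}, in: Algebraic curves and projective geometry, Lecture Notes in Math. \textbf{1389}, Springer, 1989, 76--86.

\bibitem[Ha]{Ha} T. Harima, \emph{Characterization of Hilbert functions of Gorenstein Artin algebras with the weak Stanley property}, Proc. Amer. Math. Soc. \textbf{123} (1995), 3631--3638.

\bibitem[HMNW]{HMNW} T. Harima, J. Migliore, U. Nagel and J. Watanabe, \emph{The weak and strong Lefschetz properties for Artinian $K$-algebras}, J. Algebra \textbf{262} (2003), 99--126.

\bibitem[IS]{IS} A. Iarrobino and H. Srinivasan, \emph{Artinian Gorenstein algebras of embedding dimension four: components of $\mathbb P\mathrm{Gor}(H)$ for $H=(1,4,7,\dots,1)$}, J. Pure Appl. Algebra \textbf{201} (2005), 62--96.

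\bibitem[Ja]{Ja} O. Javadekar, \emph{On the weak Lefschetz property of Artinian Gorenstein algebras of codimension three in arbitrary characteristic}, arXiv:2608.27232.

\bibitem[MMN]{MMN} J. Migliore, R. M. Mir\'o-Roig and U. Nagel, \emph{Monomial ideals, almost complete intersections and the weak Lefschetz property}, Trans. Amer. Math. Soc. \textbf{363} (2011), 229--257.

\bibitem[MN]{MN} J. Migliore and U. Nagel, \emph{Reduced arithmetically Gorenstein schemes and simplicial polytopes with maximal Betti numbers}, Adv. Math. \textbf{180} (2003), 1--63.

\bibitem[MNZ]{MNZ} J. Migliore, U. Nagel and F. Zanello, \emph{A characterization of Gorenstein Hilbert functions in codimension four with small initial degree}, Math. Res. Lett. \textbf{15} (2008), 331--349.

\bibitem[SS]{SS} S. Seo and H. Srinivasan, \emph{On unimodality of Hilbert functions of Gorenstein Artin algebras of embedding dimension four}, arXiv:1011.2732.

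\bibitem[St]{St} R. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\bibitem[Za]{Za} F. Zanello, \emph{Stanley's theorem on codimension $3$ Gorenstein $h$-vectors}, Proc. Amer. Math. Soc. \textbf{134} (2006), 5--8.

\end{thebibliography}

\end{document}
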